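# Binary linear codes that beat the Gilbert–Varshamov bound by a factor n log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004 Jiang and Vardy improved the Gilbert–Varshamov bound for binary codes of linear distance by a factor of order $n$. This has remained the best known order, and it was matched by linear codes of arbitrary rate only in 2026. For every limiting relative distance in $(0,1/2)$, we obtain a factor of order $n\log n$ along a sequence of lengths whose consecutive ratios tend to 1. Our codes are linear.

## 1. Introduction

Let $\mathrm{Vol}(n,w)=\sum_{i\le w}\binom ni$. For a binary code $\mathcal C$ of length $n$ and minimum distance at least $d$, call
$$|\mathcal C|\,\mathrm{Vol}(n,d-1)/2^n$$
its *gain*. When $d/n$ tends to a constant in $(0,1/2)$, the following gains were known.

| Gain | Codes | Source |
|---|---|---|
| $\Omega(1)$ | general, linear | Gilbert [5], Varshamov [9] |
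| $\Omega(n)$ | nonlinear | Jiang and Vardy [7] |
| $\Omega(n)$ | linear, rate $1/2$, infinitely many $n$ | Gaborit and Zémor [4] |
| $\Omega(\sqrt n)$ | linear | Hao, Huang, Livshyts and Tikhomirov [6]; see also [11] |
| $\Omega(n)$ | linear | Yuan and Zhu [12], and the preprint [13] |

To our knowledge, no superlinear gain was known at any such relative distance, even for nonlinear codes and even along a subsequence of lengths. We show that superlinear gains exist at all of them.

**Theorem.** *For every $\delta_0\in(0,1/2)$ there are a constant $c>0$ and binary linear codes $\mathcal C_i$, of length $n_i$ and minimum distance at least $d_i$, such that $n_i\to\infty$, $n_{i+1}/n_i\to1$, $d_i/n_i\to\delta_0$, and*
$$|\mathcal C_i|\ \ge\ c\,n_i\log n_i\cdot\frac{2^{n_i}}{\mathrm{Vol}(n_i,d_i-1)}.$$

Like the result of [4], the theorem concerns a sequence of pairs $(n,d)$ rather than all pairs. It does not change the exponential order of the Gilbert–Varshamov bound.

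### Method and credit

Our starting point is an idea that Domb, Zamir and Feder [3] used for error exponents. They observed that the joint law of several words of a random linear code is determined exactly by the linear relations among the messages. The failure of independence can therefore be confined to explicit small classes, in their case scalar multiples. Outside these classes one can compute as for an independent ensemble.

We replace the field by a group algebra $\mathbb F_2[G]$, where $|G|=\Theta(n)$. The joint law is then determined by a module (Lemma 5). Our main estimate (Proposition 7) says that, among any four low-weight codewords, the only dependence is membership in a common $G$-orbit.

This lets us combine two known ways to gain.

1. Low-weight words of a $G$-invariant code come in orbits, which saves a factor $|G|$. This was used by Gaborit and Zémor [4], and for lattices by Venkatesh [10].
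2. A linearly independent set of low-weight words can be removed by one linear functional. This was used by Yuan and Zhu [12].

To remove whole orbits we use $G$-invariant functionals. If $|G|$ is odd and $G$ has boundedly many orbits on the coordinates, these functionals form a space of bounded dimension. We instead use a group with a large elementary abelian 2-quotient. Quadratic functions on that quotient supply $\Theta(\log n)$ independent invariant functionals. With them we remove $\Theta(\log n)$ orbits, each of size $\Theta(n)$, at the cost of one dimension.

Sorting words by the ideal they generate, and counting them through information sets, follows Bazzi and Mitter [1]. We need a strict form of that count, which is Lemma 3.

### Notation

Write $\mathbb F=\mathbb F_2$. Logarithms are to base 2, $h$ is the binary entropy function, $H$ is Shannon entropy, and $|x|$ is Hamming weight.

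For a subspace $W\le\mathbb F^Y$, each coordinate is a linear functional on $W$. The *rank* $\operatorname{rk}(T)$ of $T\subseteq Y$ is the dimension of the span of these functionals. An *information set* is a set of coordinates that forms a basis of the dual space of $W$. Put
$$\Theta_\theta(U)=\sum_{\xi\in U}\theta^{|\xi|}.$$

## 2. Three lemmas on binary vector spaces

**Lemma 1.** *Let $B\subseteq\mathbb F^s\setminus\{0\}$ contain no four distinct elements with sum zero. If $j\ge1$ and $|B|\le j2^{j-1}$, then some subspace of codimension at most $j+1$ is disjoint from $B$.*

*Proof.* A circuit (minimal dependent subset) of $B$ has size $l\ge3$ and sum zero. Distinct pairs in $B$ have distinct sums, so a circuit of size $l$ is determined by any $l-2$ of its elements. Hence there are at most $|B|^{l-2}/(l-2)!$ circuits of size $l$.

Let $\pi:\mathbb F^s\to\mathbb F^j$ be a uniformly random linear map. The expected number of circuits in $\ker\pi$ is at most
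$$\sum_{l\ge3}\frac{|B|^{l-2}}{(l-2)!}\,2^{-j(l-1)}\le2^{-j}\exp(|B|/2^j)\le 2^{-j}\exp(j/2)<1.$$
So $B\cap\ker\pi$ is linearly independent for some $\pi$. Choose a linear functional equal to 1 on this set, and intersect its kernel with $\ker\pi$. ∎

The MacWilliams identity for a coset of $U\le\mathbb F^Y$ reads
$$\sum_{x\in v+U}z^{|x|}=\frac{|U|}{2^{|Y|}}\sum_{\xi\in U^\perp}(-1)^{\xi\cdot v}(1+z)^{|Y|-|\xi|}(1-z)^{|\xi|}.\tag{1}$$
For $0<\delta<1/2$ and $z_0=\delta/(1-\delta)$, we have
$$\frac{1-z_0}{1+z_0}=1-2\delta,\qquad(1+z_0)z_0^{-\delta}=2^{h(\delta)}.\tag{2}$$

**Lemma 2.** *Let $U\le\mathbb F^Y$.*

*(a) For $0<\delta<1/2$, the number of words of weight at most $\delta|Y|$ in any coset of $U$ is at most*
$$|U|\,2^{-(1-h(\delta))|Y|}\,\Theta_{1-2\delta}(U^\perp).$$

*(b) Suppose a finite group acts on $Y$ with at most four orbits, all of equal size, and preserves $U$. If $\dim U\le\varepsilon|Y|$ and $0<\theta<1$, then*
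$$\Theta_\theta(U)\le\big(1+\theta^{1/(4\varepsilon)}\big)^{\dim U}.$$

*Proof.* (a) Each such word contributes at least $z_0^{\delta|Y|}$ to the left side of (1) at $z=z_0$. Apply (2).

(b) Let $I$ be an information set and $g$ a uniform group element. Then $gI$ is an information set, and it contains each given coordinate with probability at most $4\varepsilon$. Thus $|\xi|\ge\mathbb E|\xi_{gI}|/(4\varepsilon)$. By convexity,
$$\theta^{|\xi|}\le\mathbb E\,\theta^{|\xi_{gI}|/(4\varepsilon)}.$$
Sum over $\xi\in U$, noting that $\xi_{gI}$ runs once through $\mathbb F^{gI}$. ∎

**Lemma 3.** *Let $0<\delta<1/2$, and let $W\le\mathbb F^Y$ have information set $I$. Let $X$ be a random element of $W$ such that*
$$\Pr(X_a=1)\le\delta\quad\text{for all }a,\qquad\Pr(X_a\ne X_{a'})\ge\delta/2\quad\text{for all }a\ne a'.$$
*Then*
$$H(X)\le h(\delta)\dim W-c_1\operatorname{rk}(Y\setminus I),$$
*where $c_1>0$ depends only on $\delta$ and can be chosen uniformly on compact subsets of $(0,1/2)$.*

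*Proof.* Identify $W$ with $\mathbb F^I$, and write coordinate $a$ as $x_a=v_a\cdot x$. For $i\in I$, the vector $v_i$ is a unit vector. Put $\Delta=h(\delta)|I|-H(X)$.

Let
$$L(p)=-p\log\delta-(1-p)\log(1-\delta)$$
be the tangent line to $h$ at $\delta$. It is increasing, and $L\ge h$. If $\nu$ is the product Bernoulli($\delta$) law on $\mathbb F^I$, the relative entropy satisfies
$$\mathrm{KL}(X\|\nu)=\sum_{i\in I}L(\Pr(X_i=1))-H(X)\le\Delta.\tag{3}$$

Choose $I_0\subseteq Y\setminus I$ and disjoint $I_1,I_2\subseteq I$, all of the same size $J$, such that both matrices
$$M_l=(v_a(i))_{a\in I_0,\ i\in I_l}\qquad(l=1,2)$$
are invertible. Take $J$ as large as possible, allowing $J=0$. Put $T=I_0\cup I_1\cup I_2$.

*Step 1: $J=O(\Delta)$.* Let $0<z<1$, $\vartheta=(1-z)/(1+z)$ and $\theta=1-2\delta$. Expanding $z^{x_a}=\frac{1+z}2\big(1+\vartheta(-1)^{x_a}\big)$ gives
$$\mathbb E_\nu z^{|x_{I_0}|}=\Big(\frac{1+z}2\Big)^J\sum_{\xi\in\mathbb F^{I_0}}\vartheta^{|\xi|}\theta^{|\sum_a\xi_av_a|}\le\Big(\frac{1+z}2\Big)^J\sum_\xi\vartheta^{|\xi|}\theta^{|\xi M_1|}\theta^{|\xi M_2|}.$$
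Put $\omega=\vartheta\theta^2$, and write $\vartheta=\omega^\alpha$ and $\theta=\omega^\beta$, so that $\alpha+2\beta=1$. By the weighted AM–GM inequality, each summand in the last sum is at most
$$\alpha\omega^{|\xi|}+\beta\omega^{|\xi M_1|}+\beta\omega^{|\xi M_2|}.$$
Since $M_1$ and $M_2$ are invertible, the sum is at most $(1+\omega)^J$. Therefore
$$\mathbb E_\nu z^{|x_{I_0}|}\le(1-\delta'+\delta'z)^J,\qquad\text{where }\delta'=2\delta(1-\delta)>\delta.$$

For any positive function $F$, Jensen's inequality gives $\mathrm{KL}(X\|\nu)\ge\mathbb E\log F(X)-\log\mathbb E_\nu F$. Take $F(x)=z^{|x_{I_0}|}$. By (3),
$$\Delta\ge J\big(\delta\log z-\log(1-\delta'+\delta'z)\big).$$
At $z=\frac{\delta(1-\delta')}{\delta'(1-\delta)}<1$, the bracket equals the relative entropy of Bernoulli($\delta$) with respect to Bernoulli($\delta'$), which is positive.

*Step 2: the other coordinates.* Let $\Sigma=\operatorname{span}(v_a:a\in T)$. We claim that for each $a\in Y\setminus I$, either $v_a\in\Sigma$ or $v_a+v_i\in\Sigma$ for some $i\in I$.

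Suppose $v_a\notin\Sigma$. For $l=1,2$, let $v^{(l)}$ be the unique vector in $v_a+\operatorname{span}(v_{a'}:a'\in I_0)$ that vanishes on $I_l$. Both vectors have nonempty support outside $I_1\cup I_2$.

If there were distinct $i_1,i_2\notin I_1\cup I_2$ with $v^{(1)}(i_1)=v^{(2)}(i_2)=1$, we could add $a,i_1,i_2$ to $I_0,I_1,I_2$ and keep both matrices invertible. This would contradict the maximality of $J$. So the two supports outside $I_1\cup I_2$ are the same singleton $\{i\}$, and $v_a+v_i\in\Sigma$.

Let $I^*$ be the set of indices $i$ obtained in this way. Then
$$\operatorname{rk}(Y\setminus I)\le3J+|I^*|.\tag{4}$$

*Step 3: $|I^*|=O(\Delta)$.* Let $i\in I^*$ arise from $a$. Then $X_a+X_i$ is a function of $X_T$. Put
$$\tau=\Pr(X_a\ne X_i)\in[\delta/2,2\delta],\qquad p=\Pr(X_i=1\mid X_a=X_i).$$
Averaging the two marginal bounds gives $\tau/2+(1-\tau)p\le\delta$. With $c_2=L(1/2)-1>0$, we obtain
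$$H(X_i\mid X_T)\le\tau+(1-\tau)h(p)\le L\big(\tau/2+(1-\tau)p\big)-c_2\tau\le h(\delta)-c_2\delta/2.$$
Consequently
$$H(X)\le H(X_T)+\sum_{i\in I}H(X_i\mid X_T)\le3J+h(\delta)|I|-c_2\delta|I^*|/2.$$
So $|I^*|=O(\Delta+J)=O(\Delta)$, and (4) finishes the proof. All constants used depend continuously on $\delta$. ∎

## 3. The construction

### 3.1 Constants

Fix $\delta_0$, and put $h_0=h(\delta_0)$ and $R=1-h_0$. Let $c_1$ be valid in Lemma 3 on a neighbourhood of $\delta_0$. Choose $\eta\in(0,1/4)$, and then a positive integer $t$, such that
$$\big(1+(1-2\delta_0)^{1/(8\eta)}\big)^2<2^{R/2},\tag{5}$$
$$t\,(h_0-h(\delta_0/2))\ge8,\qquad c_1\eta t\ge32,\qquad Rt\ge14.\tag{6}$$

The asymptotic parameter is an integer $b\to\infty$, always assumed sufficiently large. Implied constants depend only on $\delta_0$.

### 3.2 The group

By the prime number theorem in progressions, we can fix distinct primes $p_1,\dots,p_b\equiv1\pmod4$ in $[b^4,2b^4]$. Let $m$ be any prime with
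$$2^{10b^2}\le m\le2^{20b^2}.$$
All estimates below are uniform in $m$. Put
$$G=\mathbb Z_m\times D_{p_1}\times\dots\times D_{p_b},\qquad n=t|G|,$$
where $D_p$ is the dihedral group of order $2p$. Then
$$n=m\,2^{O(b\log b)}=m^{1+o(1)},\qquad n\le2^{21b^2}.$$

Write $G=N\rtimes P$. Here $N=\mathbb Z_m\times\prod_i\mathbb Z_{p_i}$ is cyclic of odd order, and $P\cong\mathbb F^b$ is generated by one reflection from each dihedral factor. The subgroup $P$ is a Sylow 2-subgroup, and $\mathbb Z_m$ is central.

Let $A=\mathbb F[G]$. We view its elements as functions on $G$, so that $(gx)(u)=x(g^{-1}u)$ and $(xg)(u)=x(ug^{-1})$. A word of length $n$ is an element $x=(x^1,\dots,x^t)\in A^t$. The group acts on words by left multiplication, which preserves weight. Orbits and stabilizers of words refer to this action.

For each prime $p$ dividing $|N|$, let $\sigma_p\in A$ be the sum of the elements of the subgroup of order $p$ in $N$. It is a central idempotent. Put
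$$e=\prod_p(1+\sigma_p),\qquad V=eA.$$
Then $V$ is an algebra with identity $e$, all its elements have even weight, and
$$\dim V=|G|\prod_p(1-1/p)\ge(1-2b^{-3})|G|.\tag{7}$$

All dimensions are over $\mathbb F$, and all modules are finite-dimensional. For a left module $M$, write $M^S$ for the space fixed by a subgroup $S$. Put
$$k_*=2^b\log m.$$

**Lemma 4.**

*(a) The algebra $V$ is semisimple, and every nonzero left or right $V$-module has dimension at least $k_*$.*

*(b) In a left $V$-module $M$, no nonidentity element of $N$ fixes a nonzero vector, and $\dim M^S=\dim M/|S|$ for every $S\le P$.*

*(c) For every $\phi\in[0,1]$, there is a central idempotent $f\in V$ with $|\dim(fV)/\dim V-\phi|\le2^{-b}$.*

*(d) For $r\le4$, a right submodule $M\le V^r$ has at most $2^{5k}$ submodules of dimension $k$, and at most $2^{5k}$ of codimension $k$.*

*Proof.* Extend scalars to $\overline{\mathbb F}$. A module splits into eigenspaces for the characters of $N$. Since $e$ acts as the identity, only faithful characters occur. This proves the first assertion of (b).

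The group $P$ permutes the faithful characters freely, because its $i$th generator inverts their $p_i$-component. Take a basis of one eigenspace from each $P$-orbit. The $P$-translates of each basis vector span a submodule that is a regular representation of $P$. This submodule is simple, because its eigenspaces are one-dimensional and are permuted transitively. The whole module is the direct sum of these submodules.

This proves the rest of (b). It also shows that $V\otimes\overline{\mathbb F}$, and hence $V$, is semisimple.

For a module defined over $\mathbb F$, the set of characters that occur is closed under squaring. If the module is nonzero, their restrictions to $\mathbb Z_m$ therefore take at least $\operatorname{ord}_m(2)\ge\log m$ values. These restrictions are constant on $P$-orbits, which gives the dimension bound in (a). The argument is the same for right modules.

For (c), the group $\Gamma=(\mathbb Z/|N|\mathbb Z)^\times$ acts simply transitively on the faithful characters. Let $\Gamma_0$ be generated by 2 and the $b$ sign changes induced by $P$. The sign changes are squares in $\Gamma$, since $p_i\equiv1\pmod4$. As $|\Gamma/\Gamma^2|=2^{b+1}$, the index of $\Gamma_0$ is at least $2^b$.

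Summing the primitive idempotents of $\overline{\mathbb F}[N]$ over one $\Gamma_0$-orbit gives a central idempotent of $A$. These idempotents split $V$ into at least $2^b$ two-sided ideals of equal dimension. Take $f$ to be the sum of a suitable number of them.

For (d), let $U$ be a right module of dimension $k$. By semisimplicity,
$$|\mathrm{Hom}(U,M)|=|\mathrm{Hom}(M,U)|\le|\mathrm{Hom}(V^r,U)|\le2^{4k}.$$
There are at most $|G|$ simple modules, and $U$ has at most $k/k_*$ simple summands. So there are at most $(|G|+1)^{k/k_*}\le2^k$ choices of $U$ up to isomorphism. The submodules to be counted are images or kernels of these homomorphisms. ∎

### 3.3 A small code with many invariant functionals

Let $Z\subset A$ be the two-sided ideal of functions that are constant on cosets of $N$. We identify it with the space of functions on $P=\mathbb F^b$. Note that $\dim Z=2^b$ and $eZ=0$.

We use a greedy version of the Delsarte–Goethals codes [2]. Quadratic functions on $\mathbb F^b$, modulo affine functions, correspond to alternating bilinear forms. By Dickson's theorem [8, Ch. 15], a quadratic function whose form has rank $2\rho$ has relative weight within $2^{-\rho-1}$ of $1/2$. A form of rank at most $2\rho$ is a sum of $\rho$ wedge products of linear forms, so there are at most $2^{2\rho b}$ such forms.

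Take $\rho=\lfloor b/10\rfloor$. Choose a maximal subspace of forms containing no nonzero form of rank at most $2\rho$, and let $s$ be its dimension. By maximality, each of its cosets contains a form of rank at most $2\rho$. Hence
$$s\ge\binom b2-\frac{b^2}5\ge\frac{b^2}4.$$

Let $Q\subset Z^t$ consist of the words $(q,\dots,q)$, where $q$ has degree at most 2 and its form lies in the chosen subspace. Then:

* $2^s\le|Q|\le2^{b^2}$.
* Every nonzero word of $Q$ has weight at least $(1/2-o(1))n$.
* Taking the form of $q$ defines a linear surjection $\psi:Q\to\mathbb F^s$.
* $Q$ is $G$-invariant and $\psi(gv)=\psi(v)$, because translating a quadratic function changes it by an affine function.

### 3.4 The random code

Let $\ell=\lfloor h_0t\rfloor$, and choose $f$ by Lemma 4(c) with $\phi=h_0t-\ell$. For $1\le j\le t$, choose $B_{j0}\in fV$ and $B_{j1},\dots,B_{j\ell}\in V$, all uniformly and independently. Define
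$$K=\Big\{y\in V^t:\ \sum_jy^jB_{ji}=0\ \text{ for }0\le i\le\ell\Big\},\qquad E=K\oplus Q.$$
Both codes are $G$-invariant, and
$$\dim K\ge\kappa:=(t-\ell)\dim V-\dim(fV)=(R+o(1))n.$$
Extend $\psi$ to $V^t\oplus Q$ by setting it to zero on $V^t$. It remains $G$-invariant.

For an integer $0\le w\le n/2$, put
$$\delta=\frac wn,\qquad\Lambda=2^{\kappa-(1-h(\delta))n},\qquad\mu=\frac{|Q|\Lambda}{n^{3/2}}.$$
Fix the largest $w$ for which $\mu\le2^{s/5}$. Since $\kappa/n\to R$, we have $\delta\to\delta_0$. Near this value, increasing $w$ by one multiplies $\mu$ by a bounded factor. Thus
$$\mu=\Theta(2^{s/5}),\qquad\Lambda\le n^{3/2}.\tag{8}$$

Call $x\in V^t\oplus Q$ *light* if $0<|x|\le w$. The code $Q$ has no light words, so the $V^t$-component $ex$ of a light word is nonzero.

The *columns* of a tuple $\mathbf x=(x_1,\dots,x_r)$ of words are $\mathbf x^j=(x_1^j,\dots,x_r^j)\in A^r$. Define the right submodule
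$$W(\mathbf x)=\sum_{j=1}^t\mathbf x^jV\ \le\ V^r.$$
Call the tuple *generic* if $W(\mathbf x)=V^r$.

The next lemma is the group-algebra, parity-check analogue of the joint law in [3, Theorem 1].

**Lemma 5.** *If $x_1,\dots,x_r\in V^t\oplus Q$ and $W=W(\mathbf x)$, then*
$$\Pr(x_1,\dots,x_r\in E)=|W|^{-\ell}\,|Wf|^{-1}.$$
*For a generic tuple this equals $(2^\kappa/|V|^t)^r$.*

*Proof.* Since $ZV=0$, the event says that $\sum_j\mathbf x^jB_{ji}=0$ for every $i$. These sums are independent. Each is a linear image of a uniform vector, so it is uniform on $W$ when $i\ge1$ and on $Wf$ when $i=0$. ∎

We also need to count light words to within a constant factor.

**Lemma 6.** *Every coset of $V^t$ contains $O\big(|V|^t\,2^{-(1-h(\delta))n}/\sqrt n\big)$ words of weight at most $w$.*

*Proof.* Let $F(z)$ be the weight enumerator of the coset. All weights in the coset have the same parity, so $|F(-z)|=|F(z)|$. It therefore suffices to bound $F$ at $z=z_0\exp(\mathrm i\varphi)$ for $|\varphi|\le\pi/2$. On this arc,
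$$|1-z|\le|1+z|\le(1+z_0)\exp(-c_3\varphi^2)$$
for a constant $c_3>0$.

Apply (1) with $U=V^t$. If $|\varphi|\le\pi/4$, then $|1-z|/|1+z|\le\theta_1$ for a constant $\theta_1<1$. By (7) and Lemma 2(b), the sum on the right of (1) has modulus at most
$$|1+z|^n\,\Theta_{\theta_1}(V^\perp)^t\le|1+z|^n\exp\big(n\theta_1^{b^3/8}\big)\le2|1+z|^n.$$
If $\pi/4\le|\varphi|\le\pi/2$, that sum has $2^{o(n)}$ terms, each of modulus at most $|1+z|^n$. In both cases,
$$|F(z)|\le2\,|V|^t2^{-n}(1+z_0)^n\exp(-c_3\varphi^2n/2).$$
By Cauchy's formula, the coefficient of $z^k$ is $O\big(|V|^t2^{-n}(1+z_0)^nz_0^{-k}/\sqrt n\big)$. Sum this geometric series over $k\le w$ and use (2). ∎

## 4. The only dependence is membership in a common orbit

By Lemma 4(b), the stabilizer $S$ of a light word $x$ meets $N$ trivially. It is therefore a 2-group, and is conjugate to a subgroup of $P$. Since $W(x)\subseteq V^S$, Lemma 4(b) also shows that a generic light word has trivial stabilizer.

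**Proposition 7.** *With probability $1-o(1)$, every tuple of at most four light words of $E$ from distinct $G$-orbits is generic.*

*Proof.* **Step 0: counting by entropy.** Let $\mathcal X$ be a nonempty set of $r$-tuples whose columns lie in a right submodule $\widetilde W\le A^r$. Choose $\mathbf x\in\mathcal X$, $j\in[t]$ and $g\in G$ uniformly and independently, and put $X=\mathbf x^jg\in\widetilde W$. By subadditivity,
$$\log|\mathcal X|=H(\mathbf x)\le t\,H(X\mid j,g)\le t\,H(X).\tag{9}$$
The coordinate of $X$ at $(i,u)\in[r]\times G$ is $(u^{-1}x_i^j)(g^{-1})$. Hence
$$\Pr(X_{i,u}=1)=\frac{\mathbb E|x_i|}n,\qquad\Pr(X_{i,u}\ne X_{i',u'})=\frac{\mathbb E\,|u^{-1}x_i+u'^{-1}x_{i'}|}n.\tag{10}$$

**Step 1: very light words.** Fix a right ideal $W\le V$ of dimension $k\ge k_*$. Consider the light words $x$ with $W(x)=W$ and $|x|<\delta n/2$. Their columns lie in $W+Z$, which has dimension $k+2^b=(1+o(1))k$.

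Bound $H(X)$ by the sum of the coordinate entropies on an information set. By (9) and (10), the number of these words is at most $2^{t\,h(\delta/2)(1+o(1))k}$. By Lemma 5, each lies in $E$ with probability at most $2^{-(h_0t-1)k}$.

Lemma 4(a,d) and (6) now bound the expected number of nonzero words of $E$ of weight less than $\delta n/2$ by
$$\sum_{k\ge k_*}2^{(6-t(h_0-h(\delta_0/2))+o(1))k}\le\sum_{k\ge k_*}2^{-k}=o(1).$$
So $E$ has minimum distance at least $\delta n/2$ with probability $1-o(1)$.

**Step 2: configurations.** Let $1\le r\le4$ and $S\le P$, with $S=1$ if $r\ge2$. Put
$$Y=[r]\times(S\backslash G),\qquad M=(V^S)^r\le\mathbb F^Y.$$
The group $G$ acts on $Y$ from the right, with $r$ orbits of equal size.

Let $W\ne V^r$ be a nonzero right submodule of $M$. A *configuration of type $(r,S,W)$* is a tuple $\mathbf x$ of $r$ light words satisfying the following conditions.

* $W(\mathbf x)=W$, and each $x_i$ has stabilizer $S$.
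* If $r\ge2$, each $x_i$ is generic by itself.
* The words $u^{-1}x_i$, for $(i,Su)\in Y$, have pairwise distances at least $\delta n/2$.

This definition does not depend on the random code.

Suppose that $E$ has minimum distance at least $\delta n/2$ but violates the conclusion of the proposition. Take a violating tuple with $r$ minimal. If $r\ge2$, its members are individually generic, so they have trivial stabilizers. If $r=1$, replace the word by a translate whose stabilizer lies in $P$. In both cases the words $u^{-1}x_i$, for $(i,Su)\in Y$, are distinct words of $E$. The tuple is therefore a configuration.

It remains to show that $E$ contains a configuration with probability $o(1)$. There are at most $4\cdot2^{b^2}$ choices of $(r,S)$. We split according to $k=\dim W$.

**Step 3: types with $k\le(1-2\eta)|Y|$.** Fix such a type, and suppose its set $\mathcal X$ of configurations is nonempty. Their columns lie in
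$$\widetilde W=W+(Z^S)^r\le\mathbb F^Y.$$
Since $k\ge k_*$,
$$\dim\widetilde W\le k+4\cdot2^b=(1+o(1))k\le(1-\eta)|Y|.$$
Let $I$ be an information set of $\widetilde W$. Some orbit $Y_i$ then satisfies $|Y_i\setminus I|\ge\eta|Y_i|$.

The rank of $Y_i$ is at least $k/4$. This is clear when $r=1$. When $r\ge2$, the projection of $W$ to $Y_i$ is $V$, and $k\le4\dim V$.

Take a maximal linearly independent set of coordinates in $Y_i$. Its right translates are also independent, and on average a fraction at least $\eta$ of a translate lies outside $I$. Therefore
$$\operatorname{rk}(Y\setminus I)\ge\eta k/4.$$

By (10), the random vector $X$, viewed in $\mathbb F^Y$, satisfies the hypotheses of Lemma 3. Thus (9) gives
$$\log|\mathcal X|\le t\big(h_0-c_1\eta/4+o(1)\big)k.$$
By Lemma 4(d), Lemma 5 and (6), the expected number of configurations of all these types in $E$ is at most
$$4\cdot2^{b^2}\sum_{k\ge k_*}2^{(6-c_1\eta t/4+o(1))k}=o(1).$$

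**Step 4: types with $k>(1-2\eta)|Y|$.** Put $\gamma=\dim M-k$ and $\theta=1-2\delta$, and take $W^\perp$ inside $\mathbb F^Y$. By (7) and Lemma 4(b),
$$\dim W^\perp\le\gamma+2b^{-3}|Y|.$$

If $\gamma\le2b^{-3}|Y|$, then Lemma 2(b) with $\varepsilon=4b^{-3}$ gives
$$\Theta_\theta(W^\perp)\le\exp\big(|Y|\theta^{b^3/16}\big)=1+o(1).$$
Otherwise $\dim W^\perp\le2\gamma$. Then Lemma 2(b) with $\varepsilon=2\eta$, together with (5), gives $\Theta_\theta(W^\perp)\le2^{R\gamma/2}$. In both cases,
$$\Theta_\theta(W^\perp)^t\le2\cdot2^{Rt\gamma/2}.$$

View a configuration as $t$ columns in $\mathbb F^Y$. It is then a word of length $rn/|S|$ and relative weight at most $\delta$. Once its $Q$-components are fixed, it lies in a fixed coset of $W^t$. By Lemma 2(a), the number of configurations of the given type is at most
$$2\,|Q|^r\,|W|^t\,2^{-(1-h(\delta))rn/|S|}\,2^{Rt\gamma/2}.$$

We have $\dim Wf\ge\dim Mf-\gamma$. Applying Lemma 4(b) to $V$ and to $fV$, we get
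$$(t-\ell)\dim W-\dim Wf\le\frac{r\kappa}{|S|}-(t-\ell-1)\gamma.$$
Also $t-\ell\ge Rt\ge14$. By Lemma 5, the expected number of configurations of this type in $E$ is therefore at most
$$2\,|Q|^r\,\Lambda^{r/|S|}\,2^{-6\gamma}.\tag{11}$$

*Suppose $\gamma>0$.* Lemma 4(a), applied to $M/W$, gives $\gamma\ge k_*$. For given $r$, $S$ and $\gamma$, there are at most $2^{5\gamma}$ choices of $W$. By (8) and (11), these types contribute at most $2^{O(b^2)}2^{-k_*}=o(1)$ in total.

*Suppose $\gamma=0$.* Then $M=W\ne V^r$, so $|S|\ge2$ and $r=1$. By (8) and (11), the expected number of such configurations in $E$, summed over $S$, is at most
$$2\cdot2^{2b^2}n^{3/4}\le2\,m^{1/5}n^{3/4}.$$
If $E$ contains one of them, it contains at least $m$. Indeed, its translates under $\mathbb Z_m$ are distinct, and they are configurations of the same type because $\mathbb Z_m$ is central. By Markov's inequality, this event has probability at most
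$$2\,m^{-4/5}n^{3/4}=m^{-1/20+o(1)}=o(1).$$
This covers all types. ∎

## 5. Proof of the theorem

Fix $v_1,\dots,v_r\in Q$, where $r\le4$. Consider the generic $r$-tuples of light words of $E$ with these $Q$-components. By Lemmas 5 and 6, their expected number is at most
$$\Big(\frac{C\Lambda}{\sqrt n}\Big)^r=\Big(\frac{|G|\,\mu_1}{|Q|}\Big)^r,\qquad\text{where }\mu_1:=Ct\mu=\Theta(2^{s/5})\tag{12}$$
and $C$ is a constant.

Define
$$\mathcal B=\{\psi(x):x\in E\text{ is light}\}\subseteq\mathbb F^s,$$
and let $\mathcal G$ be the event of Proposition 7. On $\mathcal G$, every light word of $E$ is generic and has an orbit of size $|G|$. The map $\psi$ is constant on each orbit. We apply Markov's inequality to (12) three times.

1. The expected number of generic light words of $E$ is at most $|G|\mu_1$. Hence
$$\Pr(\mathcal G\text{ and }|\mathcal B|>2\mu_1)\le1/2.$$

2. A fraction $2^{-s}$ of $Q$ lies in $\ker\psi$. Hence
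$$\Pr(\mathcal G\text{ and }0\in\mathcal B)\le\mu_12^{-s}=o(1).$$

3. Suppose $\mathcal G$ holds and four distinct elements of $\mathcal B$ sum to zero. They come from four distinct orbits, which give $|G|^4$ generic quadruples with $\sum_i\psi(x_i)=0$. A fraction $2^{-s}$ of $Q^4$ satisfies this equation. So this event has probability at most
$$\mu_1^4\,2^{-s}=O(2^{-s/5})=o(1).$$

We can therefore fix an outcome in which $|\mathcal B|\le2\mu_1$, $0\notin\mathcal B$, and no four distinct elements of $\mathcal B$ sum to zero.

Let $j$ be the least positive integer with $j2^{j-1}\ge2\mu_1$. Then $j=(1/5+o(1))s$, and minimality gives
$$2^j=O(\mu/s).$$
By Lemma 1, some subspace $U\le\mathbb F^s$ of codimension at most $j+1$ is disjoint from $\mathcal B$. Put
$$\mathcal C=\{x\in E:\psi(x)\in U\}.$$
This linear code has no light words, so its minimum distance is at least $d=w+1$. Its size is at least $2^\kappa|Q|\,2^{-j-1}$.

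The standard estimate $\binom nw\ge2^{nh(w/n)}/\sqrt{2n}$ [8, Ch. 10] now gives
$$\frac{|\mathcal C|\,\mathrm{Vol}(n,d-1)}{2^n}\ \ge\ \frac{|Q|\Lambda}{2^{j+1}\sqrt{2n}}\ =\ \frac{n\mu}{2^{j+3/2}}\ =\ \Omega(ns).$$
Since $s\ge b^2/4\ge(\log n)/84$, the gain is $\Omega(n\log n)$. Also $d/n\to\delta_0$.

It remains to check the spacing of the lengths. Given a large real number $x$, take $b=\lfloor\sqrt{(\log x)/15}\rfloor$. Then
$$\frac{x}{t\prod_i(2p_i)}=2^{(15+o(1))b^2}.$$
By the prime number theorem, some prime $m\in[2^{10b^2},2^{20b^2}]$ gives $n=(1+o(1))x$. So the lengths obtained, listed in increasing order, have consecutive ratios tending to 1. ∎
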